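\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{mainprop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{rem}[lem]{\sc Remark}

\begin{document}

\title{A short proof of the local systolic optimality\\ of Zoll contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Abbondandolo and Benedetti that the systolic ratio has a local maximum at every Zoll contact form, including the description of the equality case. The proof works directly in the $C^2$-topology. In place of Bottkol's normal form, it uses a change of coordinates given by one explicit integral. The inequality then follows from Stokes' theorem and the intermediate value theorem.
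\end{abstract}

\section*{Introduction}

\subsection*{The systolic ratio of a contact form}

Let $\alpha$ be a smooth contact form on a closed manifold $M$ of dimension $2n-1$. Its Reeb vector field $R_\alpha$ is determined by $\imath_{R_\alpha}\di\alpha=0$ and $\alpha(R_\alpha)=1$. Writing $T_{\min}(\alpha)$ for the least period of a closed orbit of $R_\alpha$, one defines the systolic ratio by
\[
\rho_{\mathrm{sys}}(\alpha):=\frac{T_{\min}(\alpha)^n}{\vol(M,\alpha)},\qquad \vol(M,\alpha):=\int_M\alpha\wedge\di\alpha^{n-1}.
\]
It does not change if $\alpha$ is multiplied by a positive constant or pulled back by a diffeomorphism. The form $\alpha$ is called Zoll if its Reeb orbits are all closed, with a common minimal period.

\'Alvarez Paiva and Balacheff \cite{apb14} showed that only Zoll forms can be local maximizers of $\rho_{\mathrm{sys}}$. Global maximizers do not exist, since $\rho_{\mathrm{sys}}$ is unbounded when $n\geq2$, see \cite{abhs18,sag21}. That Zoll forms are indeed $C^3$-local maximizers was proved for $S^3$ by Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs18}, for all three-manifolds by Benedetti and Kang \cite{bk21}, and in every dimension by Abbondandolo and Benedetti \cite{ab23}. Abbondandolo, Benedetti and Edtmair \cite{abe25} then improved $C^3$ to $C^2$ and showed that the statement is false in the $C^1$-topology. Sanjay \cite{san25} has extended the method of \cite{ab23} to odd-symplectic forms.

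\subsection*{The main results}

The purpose of this note is to give a simpler proof of the following theorem.

\begin{mainthm}[Local systolic maximality, \cite{ab23,abe25}]\label{main}
Let $\alpha_0$ be a Zoll contact form on a closed manifold $M$, with minimal period $T_0$. There exists $\delta>0$ such that every contact form $\alpha$ with $\|\alpha-\alpha_0\|_{C^2}<\delta$ satisfies
\[
\rho_{\mathrm{sys}}(\alpha)\leq\rho_{\mathrm{sys}}(\alpha_0).
\]
Equality holds precisely when $\alpha$ is Zoll. If this is the case and $T$ is the minimal period of $\alpha$, then $v^*\alpha=\frac{T}{T_0}\alpha_0$ for some diffeomorphism $v:M\to M$.
\end{mainthm}

This contains \cite[Theorem 1]{ab23}, where $\delta$ depends on an additional bound for the $C^3$-norm of $\alpha-\alpha_0$.

Dividing both forms by $T_0$, we assume from now on that $T_0=1$. We write $R_0$ for the Reeb vector field of $\alpha_0$ and $\psi_t$ for its flow, and we orient $M$ by $\mu:=\alpha_0\wedge\di\alpha_0^{n-1}$. If $a$ and $b\geq0$ are quantities depending on $\alpha$, and possibly on a point of $M$ and on $t\in[0,1]$, then
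\[
a=O(b)\ \text{ means }\ |a|\leq C\,b,\qquad a=o(b)\ \text{ means }\ |a|\leq\omega\bigl(\|\alpha-\alpha_0\|_{C^2}\bigr)\,b,
\]
for all $\alpha$ in some $C^2$-neighborhood of $\alpha_0$. Here $\omega(r)\to0$ as $r\to0$, and neither $C$ nor $\omega$ depends on $\alpha$, on the point or on $t$. For tensor fields these are \emph{pointwise} bounds. For instance, a term $o(|Y|)$ vanishes wherever $Y$ does.

The proof has three steps. The first is a change of coordinates after which the perturbation of the Reeb vector field is invariant under $\psi_t$ up to a small relative error.

\begin{mainprop}[Approximate normal form]\label{prop1}
There are an open $C^2$-ball $\mathscr U$ of contact forms centered at $\alpha_0$ and a map $\alpha\mapsto u$ from $\mathscr U$ to the smooth diffeomorphisms of $M$, continuous from the $C^2$-topology to the $C^1$-topology and sending $\alpha_0$ to the identity, such that
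\[
\beta:=u^*\alpha\qquad\text{and}\qquad Y:=R_\beta-R_0
\]
have the following properties:
\begin{enumerate}[(i)]
\item $\beta=\alpha_0+o(1)$, $\di\beta=\di\alpha_0+o(1)$ and $\|Y\|_{C^1}=o(1)$;
\item $\psi_t^*Y=Y+o(|Y|)$;
\item if the time-one map of the flow of $R_\alpha$ is the identity, then $Y=0$;
\item if $\alpha=c\,\alpha_0$ for a constant $c$, then $\beta(R_0)=c$.
\end{enumerate}
\end{mainprop}

The other two steps concern the $\beta$-action of the orbits of $R_0$, that is, the function
\[
S=S_\alpha:M\to\R,\qquad S:=\int_0^1\beta(R_0)\circ\psi_t\,\di t.
\]

\begin{mainprop}[Variational principle]\label{prop2}
If $\mathscr U$ is small enough, the following facts hold.
\begin{enumerate}[(i)]
\item If $S(x)=1$ and $\di S(x)=0$, then $Y$ vanishes along the circle $t\mapsto\psi_t(x)$. This circle is therefore a closed orbit of $R_\beta$ with minimal period $1$.
\item $\displaystyle\int_M|Y|^2\,\mu=o\Bigl(\int_M|S-1|\,\mu\Bigr)$.
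\end{enumerate}
\end{mainprop}

\begin{mainprop}[Volume estimate]\label{prop3}
We have
\[
\vol(M,\alpha)-\vol(M,\alpha_0)=n\int_M(S-1)\,\mu+o\Bigl(\int_M|S-1|\,\mu\Bigr).
\]
\end{mainprop}

The systolic inequality follows quickly. By the intermediate value theorem, we can rescale $\alpha$ so that $\min S_\alpha=1$. Proposition \ref{prop2}, applied at a minimum point, gives $T_{\min}(\alpha)\leq1$. Since $S-1\geq0$, Proposition \ref{prop3} gives $\vol(M,\alpha)\geq\vol(M,\alpha_0)$. The details and the equality case are in Section \ref{secsys}.

\subsection*{Relation to earlier proofs}

The proof in \cite{ab23} starts from a theorem of Bottkol \cite{bot80}, which is obtained there from the inverse mapping theorem in a Banach space of vector fields and a regularity argument. This is turned into a normal form for contact forms, with estimates on higher derivatives, and the volume is then expanded as a polynomial in the action. The proof in \cite{abe25} builds on the same normal form and improves it by averaging and by Moser's homotopy argument.

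These normal forms straighten all the short closed orbits at once. The point of the present proof is that, after rescaling, it suffices to straighten those of period exactly $1$, and that the explicit formula \eqref{defw} does this with the error bound of Proposition \ref{prop1} (ii). No functional equation has to be solved, only first derivatives of $u$ are estimated, and the expansion of the volume is replaced by a bound that is quadratic in $Y$. We do not recover the normal forms of \cite{ab23,abe25}, which have further applications.

Several ideas are borrowed. The plan of changing coordinates and comparing both $T_{\min}$ and the volume with $\min S$ comes from \cite{ab23}. So do the contraction with $R_0$ in Lemma \ref{stokes} and the use of Moser's argument in the equality case. The insight that, under $C^2$-closeness alone, the non-invariant part of the contact form is dominated by $S-\min S$ is due to \cite{abe25}. Our version of it, Proposition \ref{prop2} (ii), is an integral analogue of Glaeser's inequality $|f'|^2\leq2f\sup|f''|$ for non-negative functions on $\R$, see \cite{gla63}. Comparison with an $S^1$-invariant contact form goes back to \cite{apb14}. Finally, \eqref{defw} is the classical averaging device for conjugating two nearby actions of a compact group, see Palais \cite{pal61} and Grove and Karcher \cite{gk73}. Here it is applied to a flow which is not periodic, and we keep track of the resulting error.

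\numberwithin{equation}{section}

\section{A few preliminary facts}

We first make the Zoll flow linear. This is an elementary case of the Mostow--Palais equivariant embedding theorem.

\begin{lem}\label{embed}
The manifold $M$ can be embedded into some $\R^N$ in such a way that $\psi_t(x)=e^{tA}x$ for all $x\in M$, where $A$ is a skew-symmetric matrix with $e^A=\mathrm{id}$.
\end{lem}

\begin{proof}
Let $p:M\to B$ be the principal $\R/\Z$-bundle defined by $\psi_t$. Cover $B$ by open sets $B_1,\dots,B_m$ admitting fiber coordinates $\vartheta_j:p^{-1}(B_j)\to\R/\Z$ with $\vartheta_j\circ\psi_t=\vartheta_j+t$. Choose a subordinate partition of unity $\{\chi_j\}$ and an embedding $h:B\to\R^k$, and consider
\[
\bigl(h\circ p,\ (\chi_1\circ p)\,e^{2\pi i\vartheta_1},\dots,(\chi_m\circ p)\,e^{2\pi i\vartheta_m}\bigr):M\to\R^k\times\C^m.
\]
The first component separates the fibers and its differential has kernel $\R R_0$, while each fiber is embedded by one of the other components. Hence this map is an embedding. It carries $\psi_t$ to the rotation $(y,z)\mapsto(y,e^{2\pi it}z)$.
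\end{proof}

From now on $M\subset\R^N$, norms are Euclidean, and vector fields are regarded as maps into $\R^N$. In particular, $R_0(x)=Ax$. Let $P$ be the nearest point projection onto $M$, which is smooth on a fixed compact tube around $M$. It commutes with the isometries $e^{tA}$, and differentiation at $t=0$ gives
\begin{equation}\label{equiv}
\di P(z)[Az]=AP(z).
\end{equation}
Since the Euclidean and intrinsic distances on $M$ are comparable for nearby points, there is a constant $C$ such that every smooth map $F:M\to\R^N$ satisfies
\begin{equation}\label{lip}
|F(x)-F(y)|\leq C\,\|F\|_{C^1}\,|x-y|\qquad\forall\,x,y\in M.
\end{equation}

The second lemma is a form of the usual Chern--Simons identity.

\begin{lem}\label{stokes}
Let $a$ and $b$ be one-forms on $M$ such that $a-b=\eta+\di f$, where $\eta(R_0)=0$. Then
\[
\vol(M,a)-\vol(M,b)=\int_M\eta\wedge\alpha_0\wedge\imath_{R_0}\Omega,\qquad\text{where}\quad\Omega:=\sum_{j=0}^{n-1}\di a^j\wedge\di b^{n-1-j}.
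\]
\end{lem}

\begin{proof}
For $1\leq j\leq n-1$, Stokes' theorem applied to $a\wedge b\wedge\di a^{j-1}\wedge\di b^{n-1-j}$ gives
\[
\int_M b\wedge\di a^j\wedge\di b^{n-1-j}=\int_M a\wedge\di a^{j-1}\wedge\di b^{n-j}.
\]
Hence the sum $\int_M(a-b)\wedge\Omega$ telescopes to $\vol(M,a)-\vol(M,b)$. As $\Omega$ is closed, this integral equals $\int_M\eta\wedge\Omega$. Every form $\tau$ of top degree satisfies $\tau=\alpha_0\wedge\imath_{R_0}\tau$, so $\eta(R_0)=0$ implies $\eta\wedge\Omega=\eta\wedge\alpha_0\wedge\imath_{R_0}\Omega$.
\end{proof}

\section{The approximate normal form}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $\phi_t$ be the flow of $R_\alpha$. The vector $R_\alpha(x)$ is a smooth function of the values of $\alpha$ and $\di\alpha$ at $x$. Therefore $R_\alpha$, and with it $\phi_t$, varies continuously in the $C^1$-topology when $\alpha$ varies in the $C^2$-topology, uniformly for $t\in[0,1]$. In particular, if
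\[
D(x):=\phi_1(x)-x
\]
denotes the displacement after time one, then
\begin{equation}\label{close}
\|\phi_t-\psi_t\|_{C^1}=o(1),\qquad\|D\|_{C^1}=o(1).
\end{equation}
We define
\begin{equation}\label{defw}
W(x):=\int_0^1e^{-tA}\phi_t(x)\,\di t,\qquad w:=P\circ W,\qquad u:=w^{-1}.
\end{equation}
By \eqref{close}, the smooth map $W$ is $C^1$-close to the inclusion $M\hookrightarrow\R^N$. So for $\alpha$ in a small ball $\mathscr U$ the map $w:M\to M$ is well defined and $C^1$-close to the identity, and hence is a diffeomorphism. The maps $W$, $w$ and $u$ depend continuously on $\alpha$ in the $C^1$-topology, and $u=\mathrm{id}$ for $\alpha=\alpha_0$. Since $\beta=u^*\alpha$ and $\di\beta=u^*\di\alpha$, the first two claims in (i) follow.

If $\alpha=c\,\alpha_0$, then $\phi_t=\psi_{t/c}$, so $W$, $w$ and $u$ commute with the rotations $e^{sA}$. Thus $u$ preserves $R_0$ and $\beta(R_0)=c$. This proves (iv).

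Next we compute $Y$. An integration by parts gives
\[
\di W(x)[R_\alpha(x)]=\int_0^1e^{-tA}\,\partial_t\phi_t(x)\,\di t=AW(x)+D(x).
\]
Applying $\di P(W(x))$ and using \eqref{equiv}, we find $R_\beta\circ w=\di w[R_\alpha]=Aw+\di P(W)[D]$, that is,
\begin{equation}\label{formY}
Y\circ w=\di P(W)[D].
\end{equation}
This proves (iii). It also completes the proof of (i), because $W$ and $u$ are bounded in $C^1$ and $\|D\|_{C^1}=o(1)$.

To prove (ii), we show that $Y\circ w$ is almost equal to $D$ and that $D$ is almost equivariant. Both $x$ and $x+D(x)$ lie on $M$ and are fixed by $P$, and the segment joining them stays at distance $o(1)$ from $W(x)$. Together with \eqref{formY}, this gives
\begin{equation}\label{YD}
D(x)=\int_0^1\di P\bigl(x+sD(x)\bigr)[D(x)]\,\di s=Y(w(x))+o(|D(x)|).
\end{equation}
In particular, each of $|D(x)|$ and $|Y(w(x))|$ is at most twice the other if $\mathscr U$ is small. Since $\phi_t$ commutes with $\phi_1$, the bound \eqref{lip} for $F=\phi_t-\psi_t$ yields
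\begin{equation}\label{Deq}
D(\phi_t(x))=\phi_t(\phi_1(x))-\phi_t(x)=e^{tA}D(x)+o(|D(x)|).
\end{equation}
Now let $y=w(x)$ be any point of $M$, and let $y_t:=w(\phi_t(x))$ be its orbit under the flow of $R_\beta=R_0+Y$. By \eqref{YD} at the points $x$ and $\phi_t(x)$, we can rewrite \eqref{Deq} as
\begin{equation}\label{Yeq}
Y(y_t)=e^{tA}Y(y)+o(|Y(y)|).
\end{equation}
Hence $\partial_t(e^{-tA}y_t)=e^{-tA}Y(y_t)=O(|Y(y)|)$, and by integration $y_t-e^{tA}y=O(|Y(y)|)$. As $\|Y\|_{C^1}=o(1)$, the bound \eqref{lip} for $F=Y$ allows us to replace $y_t$ by $e^{tA}y$ in \eqref{Yeq}. We obtain
\[
(\psi_t^*Y)(y)=e^{-tA}\,Y(e^{tA}y)=Y(y)+o(|Y(y)|),
\]
which is (ii).
\end{proof}

\section{The variational principle}

Consider the $\psi_t$-invariant one-form
\[
\overline\beta:=\int_0^1\psi_t^*\beta\,\di t.
\]
It satisfies $\overline\beta(R_0)=S$ and hence, by Cartan's formula, $\imath_{R_0}\di\overline\beta=-\di S$.

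\begin{proof}[Proof of Proposition \ref{prop2}]
Since $R_0=R_\beta-Y$, we have
\[
\beta(R_0)=1-\beta(Y),\qquad\imath_{R_0}\di\beta=-\imath_Y\di\beta.
\]
We pull these identities back by $\psi_t$, which preserves $R_0$, $\alpha_0$ and the metric. By Proposition \ref{prop1} (i) and (ii), the result is
\begin{equation}\label{pulled}
(\psi_t^*\beta)(R_0)=1-\alpha_0(Y)+o(|Y|),\qquad\imath_{R_0}\psi_t^*\di\beta=-\imath_Y\di\alpha_0+o(|Y|).
\end{equation}
Integration over $t\in[0,1]$ gives
\begin{equation}\label{SY}
1-S=\alpha_0(Y)+o(|Y|),\qquad\di S=\imath_Y\di\alpha_0+o(|Y|).
\end{equation}
Fix a complex structure $J$ on $\ker\alpha_0$ compatible with $\di\alpha_0$, and extend it to $TM$ by $JR_0:=0$. The quadratic form $\xi\mapsto\alpha_0(\xi)^2+\di\alpha_0(\xi,J\xi)$ is positive definite on $TM$, and by \eqref{SY}
\[
(1-S)\,\alpha_0(Y)+\di S(JY)=\alpha_0(Y)^2+\di\alpha_0(Y,JY)+o(|Y|^2).
\]
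So, if $\mathscr U$ is small enough, there is a constant $\kappa>0$ independent of $\alpha$ such that
\begin{equation}\label{key}
\kappa\,|Y|^2\leq(1-S)\,\alpha_0(Y)+\di S(JY)\qquad\text{on }M.
\end{equation}

If $S(x)=1$ and $\di S(x)=0$, then \eqref{key} gives $Y(x)=0$, and Proposition \ref{prop1} (ii) gives $Y(\psi_t(x))=0$ for all $t$. This proves (i).

Integrating \eqref{key} and applying the divergence theorem to the vector field $(S-1)JY$, we find
\[
\kappa\int_M|Y|^2\,\mu\leq\int_M(1-S)\bigl(\alpha_0(Y)+\mathrm{div}_\mu(JY)\bigr)\,\mu.
\]
The function $\alpha_0(Y)+\mathrm{div}_\mu(JY)$ is $o(1)$ because $\|Y\|_{C^1}=o(1)$. This proves (ii).
\end{proof}

\section{The volume estimate}

\begin{proof}[Proof of Proposition \ref{prop3}]
We compare $\overline\beta$ first with $\beta$ and then with $\alpha_0$. Note that $\overline\beta=\alpha_0+o(1)$, $\di\overline\beta=\di\alpha_0+o(1)$ and $S=1+o(1)$, by Proposition \ref{prop1} (i).

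Integration by parts in $t$ and Cartan's formula give
\[
\beta-\overline\beta=\int_0^1t\,\partial_t(\psi_t^*\beta)\,\di t=\eta+\di f,
\]
where
\[
\eta:=\int_0^1t\;\imath_{R_0}\psi_t^*\di\beta\,\di t,\qquad f:=\int_0^1t\,(\psi_t^*\beta)(R_0)\,\di t.
\]
Clearly $\eta(R_0)=0$, so Lemma \ref{stokes} applies to $a=\beta$ and $b=\overline\beta$. By \eqref{pulled}, each of the one-forms $\eta$, $\imath_{R_0}\di\beta$ and $\imath_{R_0}\di\overline\beta$ is $O(|Y|)$. Since $\di\beta$ and $\di\overline\beta$ are $O(1)$, the Leibniz rule shows that $\imath_{R_0}\Omega=O(|Y|)$ as well. Therefore
\begin{equation}\label{vol1}
\vol(M,\beta)-\vol(M,\overline\beta)=O\Bigl(\int_M|Y|^2\,\mu\Bigr)=o\Bigl(\int_M|S-1|\,\mu\Bigr),
\end{equation}
where the last step is Proposition \ref{prop2} (ii).

The one-form $\theta:=\overline\beta/S$ is $\psi_t$-invariant and satisfies $\theta(R_0)=1$, so $\imath_{R_0}\di\theta=0$. In Lemma \ref{stokes} with $a=\theta$, $b=\alpha_0$ and $f=0$ we then have $\imath_{R_0}\Omega=0$, and hence $\vol(M,\theta)=\vol(M,\alpha_0)$. Since $\theta\wedge\di\theta^{n-1}=S^{-n}\,\overline\beta\wedge\di\overline\beta{}^{\,n-1}$, it follows that
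\begin{equation}\label{vol2}
\vol(M,\overline\beta)-\vol(M,\alpha_0)=\int_M(1-S^{-n})\,\overline\beta\wedge\di\overline\beta{}^{\,n-1}=\int_M\bigl(n+o(1)\bigr)(S-1)\,\mu.
\end{equation}
Adding \eqref{vol1} and \eqref{vol2} proves the claim, because $\vol(M,\beta)=\vol(M,\alpha)$.
\end{proof}

\section{The systolic inequality}\label{secsys}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the ball $\mathscr U$ so small that Proposition \ref{prop2} holds, that the error term in Proposition \ref{prop3} is at most $\frac12\int_M|S-1|\,\mu$ in absolute value, and that all convex combinations of $\alpha_0$ and $\beta$ are contact forms. The last condition can be met thanks to Proposition \ref{prop1} (i).

Since $u$ depends continuously on $\alpha$ in the $C^1$-topology, the function $m(\alpha):=\min S_\alpha$ is continuous on $\mathscr U$. By Proposition \ref{prop1} (iv), $m(c\,\alpha_0)=c$. Fix $r\in(0,1)$ with $(1\pm r)\alpha_0\in\mathscr U$. The conditions
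\[
(1\pm r)\alpha\in\mathscr U,\qquad m\bigl((1-r)\alpha\bigr)<1<m\bigl((1+r)\alpha\bigr)
\]
are $C^2$-open and hold for $\alpha=\alpha_0$. We choose $\delta>0$ such that they hold whenever $\|\alpha-\alpha_0\|_{C^2}<\delta$.

Fix such a form $\alpha$. As $\mathscr U$ is convex, the intermediate value theorem provides $c\in(1-r,1+r)$ with $c\,\alpha\in\mathscr U$ and $m(c\,\alpha)=1$. From now on, $u$, $\beta$, $Y$ and $S$ are the objects associated with $c\,\alpha$. At a minimum point of $S$ we have $S=1$ and $\di S=0$. By Proposition \ref{prop2} (i), the form $\beta$, and hence also $c\,\alpha$, has a closed Reeb orbit of minimal period $1$. Since $S\geq1$, Proposition \ref{prop3} gives
\begin{equation}\label{deficit}
\vol(M,c\,\alpha)\geq\vol(M,\alpha_0)+\frac12\int_M(S-1)\,\mu\geq\vol(M,\alpha_0).
\end{equation}
We conclude that
\begin{equation}\label{sys}
\rho_{\mathrm{sys}}(\alpha)=\rho_{\mathrm{sys}}(c\,\alpha)\leq\frac{1}{\vol(M,c\,\alpha)}\leq\frac{1}{\vol(M,\alpha_0)}=\rho_{\mathrm{sys}}(\alpha_0).
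\end{equation}

If equality holds in \eqref{sys}, then $S\equiv1$ by \eqref{deficit}, and $Y=0$ by Proposition \ref{prop2} (i). If instead we assume that $\alpha$ is Zoll, then all the Reeb orbits of $c\,\alpha$ have minimal period $1$, because one of them does, and $Y=0$ by Proposition \ref{prop1} (iii). It is therefore enough to show that $Y=0$ implies $v^*\alpha=\frac1c\,\alpha_0$ for some diffeomorphism $v$. Indeed, $\alpha$ is then Zoll with minimal period $T=1/c$ and has the same systolic ratio as $\alpha_0$.

Assume that $Y=0$. Then all the contact forms $\beta_s:=\alpha_0+s(\beta-\alpha_0)$, $s\in[0,1]$, have Reeb vector field $R_0$. Since $\alpha_0-\beta$ vanishes on $R_0$, there is a unique smooth family of vector fields $Z_s$ with
\[
\beta_s(Z_s)=0,\qquad\imath_{Z_s}\di\beta_s=\alpha_0-\beta.
\]
The isotopy $v_s$ generated by $Z_s$, with $v_0=\mathrm{id}$, satisfies
\[
\partial_s(v_s^*\beta_s)=v_s^*\bigl(\imath_{Z_s}\di\beta_s+\beta-\alpha_0\bigr)=0.
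\]
Hence $v_1^*\beta=\alpha_0$, and $v:=u\circ v_1$ satisfies $v^*(c\,\alpha)=\alpha_0$.
\end{proof}

\begin{rem}
Using $\max S_\alpha$ in place of $\min S_\alpha$, one finds a constant $c$ close to $1$ for which $\max S_{c\alpha}=1$, and the inequalities in \eqref{deficit} are reversed. Thus every contact form $\alpha$ which is $C^2$-close enough to $\alpha_0$ also has a closed Reeb orbit whose minimal period $T_+=1/c$ satisfies $T_+^n/\vol(M,\alpha)\geq\rho_{\mathrm{sys}}(\alpha_0)$. This is the lower bound for the longest short orbit in \cite[Theorem 5.1]{ab23}.
\end{rem}

\end{document}
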